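\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsth m,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sym}{sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Sums of Hecke eigenvalues \\ beyond the Sato--Tate bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the sum of the first $x$ normalized Hecke eigenvalues of a
primitive holomorphic cusp form is $O(x^{1/3}(\log x)^{-0.717})$. The
previous exponent of the logarithm, $-0.151\ldots$, comes from the
Sato--Tate law and is the best available when the dual sum in Voronoi's
formula is estimated by absolute values. We obtain cancellation in that
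sum by a method of Montgomery and Vaughan. The result extends to additive
twists and to symmetric powers.
\end{abstract}

\section{Introduction}
Let $f\in S_k(\Gamma_0(N),\xi)$ be a normalized newform, and write its
Fourier expansion as
\[
f(z)=\sum_{n\ge1}\lambda_f(n)\,n^{(k-1)/2}e(nz),
\quad\text{where } e(z)=e^{2\pi iz}.
\]
A classical problem, the cuspidal counterpart of the Dirichlet divisor
problem, asks for the order of magnitude of
\[
S_f(x)=\sum_{n\le x}\lambda_f(n).
\]
One expects that $S_f(x)\ll x^{\frac14+\varepsilon}$. Work of Walfisz
\cite{Walfisz}, together with Deligne's bound \cite{Deligne}, gives the
exponent $\frac13+\varepsilon$. This corresponds to Voronoi's exponent in
the divisor problem. In contrast with that problem, the exponent $\frac13$
has never been lowered for a general cusp form, and later progress has
concerned the factor $x^\varepsilon$.

Hafner and Ivi\'c \cite{HI} removed this factor, and Rankin
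\cite{Rankin90} proved that
\begin{equation}\label{shape}
S_f(x)\ll_{f,\varepsilon} x^{\frac13}(\log x)^{-\delta+\varepsilon}
\end{equation}
with $\delta=0.065\ldots$. Wu \cite{Wu} obtained $\delta=0.118\ldots$, and
the Sato--Tate conjecture, now a theorem \cite{BLGHT}, leads to
\[
\delta=1-\frac{8}{3\pi}=0.151\ldots\,;
\]
see \cite{Wu,TW}. In each case the saving reflects the small mean value of
$|\lambda_f(n)|$. The Sato--Tate law determines the order of that mean
value, so nothing more can be gained in this way. We go further by using
the signs of the eigenvalues as well as their sizes.

\begin{theorem}\label{mainthm}
Let $f\in S_k(\Gamma_0(N),\xi)$ be a normalized newform. Then \eqref{shape}
holds with
\[
\delta=1-\frac{8}{9\pi}=0.717\ldots.
\]
More generally, uniformly for $x\ge2$ and reduced fractions $a/q$, we have
\[
\sum_{n\le x}\lambda_f(n)\,e\!\left(\frac{an}{q}\right)
\ll_{f,\varepsilon}
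q^{\frac23}x^{\frac13}(\log x)^{-1+\frac{8}{9\pi}+\varepsilon}.
\]
\end{theorem}

\begin{remark}
If $\xi$ is trivial and $f$ does not have CM, then one may take
$\varepsilon=0$. Indeed, Thorner \cite{Thorner} proved the Sato--Tate law
for such $f$ with error $O_f(\pi(x)\log\log x/\sqrt{\log x})$. By partial
summation, \eqref{kappa} below then holds with $\kappa=\frac8{3\pi}$.
\end{remark}

The theorem detects cancellation in intervals shorter than $x^{\frac13}$.
If $c<\frac{16}{9\pi}=0.565\ldots$ and
$x^{\frac13}(\log x)^{-c}\le y\le x$, it gives
\[
\sum_{x<n\le x+y}\lambda_f(n)=o\big(y(\log x)^{\frac8{3\pi}-1}\big),
\]
which is smaller than the bound supplied by absolute values. The estimate
for additive twists refines Jutila's bound
$q^{\frac23}x^{\frac13+\varepsilon}$ for $N=1$ \cite{Jutila}. Its interest
is mainly for small $q$, since Vesalainen \cite{Vesalainen} has stronger
estimates for $N=1$ once $q$ exceeds about $x^{\frac1{10}}$.

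Our argument is not specific to degree two. For $r\ge1$, let
$\lambda_{\sym^rf}(n)$ denote the Dirichlet coefficients of the $r$th
symmetric power $L$-function of $f$, and put
\[
\kappa_r=\frac2\pi\int_0^\pi|\sin((r+1)t)|\sin t\,\mathrm{d}t .
\]
Thus $\kappa_1=\frac8{3\pi}$, and $\kappa_r<1$ by Cauchy's inequality.

\begin{theorem}\label{symthm}
Let $f\in S_k(\Gamma_0(N))$ be a normalized newform without CM, and let
$r\ge1$. Then
\[
\sum_{n\le x}\lambda_{\sym^rf}(n)\ll_{f,r,\varepsilon}
x^{\frac r{r+2}}(\log x)^{-1+\frac{r}{r+2}\kappa_r+\varepsilon}
\quad\text{for }x\ge2.
\]
\end{theorem}

The corresponding estimate of Tang and Wu \cite{TW} has $\kappa_r$ in
place of $\frac r{r+2}\kappa_r$.

Let us describe the proof when $q=1$. Smoothing the sum $S_f(x)$ over an
interval of length $y$ costs roughly $y(\log x)^{\frac8{3\pi}-1}$
(Lemma~\ref{short}). Voronoi summation (Lemma~\ref{Voronoi}) converts the
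smoothed sum into sums of the shape
\begin{equation}\label{dualsum}
\sum_{M<n\le2M}\overline{\lambda_f(n)}\,e\big(\pm2\sqrt{nx/N}\big),
\end{equation}
and the decisive range is $M\approx x^{\frac13}$. There the phase has size
$M^2$. Jutila's transformation method \cite{Jutila} gives cancellation
only for phases of size up to about $M^{\frac32}$, and its refinement by
Holowinsky, Munshi, and Qi \cite{HMQ} reaches about $M^{1.636}$. We
therefore set modularity aside at this stage and use the Euler product.
Following the treatment of linear phases by Montgomery and Vaughan
\cite{MV}, which made a theorem of Daboussi (see \cite{DD}) quantitative,
we decompose \eqref{dualsum} into bilinear forms. Estimating these with van
der Corput's derivative tests saves a full factor of $\log M$
(Proposition~\ref{expsum}). Theorem~\ref{mainthm} then follows on taking
$y$ slightly smaller than $x^{\frac13}$.

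We do not obtain a power saving over $x^{\frac13}$. The bilinear
decomposition gives no cancellation among the terms of \eqref{dualsum} with
$n$ prime, and these alone could contribute $M/\log M$.

Section~\ref{s:modular} collects the facts that we need about modular
forms. In Sections~\ref{s:proof} and \ref{s:sym} we deduce the two theorems
from Proposition~\ref{expsum}, whose proof occupies
Section~\ref{s:expsum}.

\section{Modular forms}\label{s:modular}
It is convenient to isolate the multiplicative properties that we use. We
call a sequence $\lambda(n)$ \emph{admissible of degree $d$} if
\begin{equation}\label{euler}
\sum_{n=1}^\infty\frac{\lambda(n)}{n^s}
=\prod_p\prod_{j=1}^d\Big(1-\frac{\alpha_j(p)}{p^s}\Big)^{-1}
\quad\text{for }\Re(s)>1,
\end{equation}
where $|\alpha_j(p)|\le1$, and if
\begin{equation}\label{meansquare}
\sum_{n\le x}|\lambda(n)|^2\ll x .
\end{equation}
For such a sequence, $|\lambda(n)|$ is at most the $d$-fold divisor
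function, and Cauchy's inequality gives
\begin{equation}\label{mean}
\sum_{n\le x}|\lambda(n)|\ll x.
\end{equation}
The eigenvalues of any normalized newform are admissible of degree $2$.
Here \eqref{euler} is due to Deligne \cite{Deligne} (and to Deligne and
Serre \cite{DS} in weight $1$), and \eqref{meansquare} is due to Rankin
\cite{Rankin39}.

Our first lemma controls the cost of smoothing.

\begin{lemma}\label{short}
Let $\lambda$ be admissible, and suppose that
\begin{equation}\label{kappa}
\sum_{p\le x}\frac{|\lambda(p)|}{p}\le\kappa\log\log x+O(1)
\quad\text{for }x\ge3.
\end{equation}
Then
\[
\sum_{x\le n\le x+y}|\lambda(n)|\ll y(\log x)^{\kappa-1}
\quad\text{for }x\ge3\text{ and }x^{\frac15}\le y\le x.
\]
If $\lambda=\lambda_f$ for a normalized newform $f$, then \eqref{kappa}
holds for every $\kappa>\frac8{3\pi}$.
\end{lemma}
\begin{proof}
Shiu's theorem \cite[Theorem~1]{Shiu} applies to the multiplicative function
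$|\lambda|$, and bounds the short sum by
\[
O\Bigg(\frac y{\log x}\exp\sum_{p\le2x}\frac{|\lambda(p)|}p\Bigg).
\]
This proves the first assertion. If $k\ge2$ and $f$ does not have CM, then
the mean value of $|\lambda_f(p)|$ over primes is $\frac8{3\pi}$, by the
Sato--Tate law \cite{BLGHT}. For CM forms and forms of weight $1$ the mean
value is at most $\frac56$; the various cases are listed in the proof of
\cite[Lemma~2.2]{BMN}. The second assertion follows by partial summation.
\end{proof}

We also use the Wilton-type estimate
\begin{equation}\label{wilton}
\sum_{n\le x}\lambda_f(n)e(\alpha n)\ll_f x^{\frac12}\log 2x
\quad\text{uniformly for }\alpha\in\R\text{ and }x\ge1,
\end{equation}
which follows from \cite[Theorem~5.3]{Iwaniec} and partial summation.

Lastly, we need Voronoi summation with no restriction on the relation
between the denominator and the level. Such a formula was given by Booker,
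Milinovich, and Ng. Only its general shape matters here.

\begin{lemma}\label{Voronoi}
Let $f\in S_k(\Gamma_0(N),\xi)$ be a normalized newform, let $a/q$ be a
reduced fraction, and let $F:(0,\infty)\to\C$ be smooth and compactly
supported. Then $\sum_{n\ge1}\lambda_f(n)e(an/q)F(n)$ is a linear
combination, with $O_N(1)$ terms and coefficients of size $O_N(1)$, of sums
\begin{equation}\label{Ddef}
\mathcal{D}=\sum_{n=1}^\infty\lambda_g(n)e(\alpha n)I(n),
\quad\text{where}\quad
I(n)=\frac1Q\int_0^\infty F(u)\,
J_{k-1}\!\left(\frac{4\pi\sqrt{nu}}{Q}\right)\mathrm{d}u .
\end{equation}
In each term, $\alpha\in\Q$, $Q\asymp_Nq$, and $g$ belongs to a finite set
of normalized newforms that depends only on $f$.
\end{lemma}
\begin{proof}
By \cite[Lemma~2.4]{BMN}, the sum is such a linear combination of the
expressions
\[
\sum_{n=1}^\infty\lambda_g(n)e(\alpha n)\int_0^\infty F(q_1x)\,
J_{k-1}\!\left(4\pi\sqrt{\frac{nx}{q_1r}}\right)\mathrm{d}x .
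\]
Here $g$ is the newform attached to the twist of the dual form $\bar f$ by a
character of modulus dividing $N$, the quotient $q/q_1$ is a divisor of $N$,
and $r$ is a positive integer of size $O_N(1)$. It remains to substitute
$u=q_1x$ and set $Q=q_1\sqrt r$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{s:proof}
\subsection{Initial reduction}
Fix $\kappa\in(0,1)$ for which $\lambda_f$ satisfies \eqref{kappa}. In this
section implied constants may depend on $f$ and $\kappa$, and we abbreviate
$\cL=\log x$. We will show that
\begin{equation}\label{goal}
\sum_{n\le x}\lambda_f(n)\,e\!\left(\frac{an}q\right)
\ll q^{\frac23}x^{\frac13}\cL^{\frac\kappa3-1}.
\end{equation}
By Lemma~\ref{short}, this implies the theorem.

We may suppose that $x$ is large. We may also suppose that
$q\le x^{\frac13}$, since otherwise \eqref{goal} follows from
\eqref{wilton}. Choose an integer $J\ge0$ with
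$q^2x^{\frac14}\le2^{-J}x<2q^2x^{\frac14}$. By \eqref{wilton}, the terms
with $n\le2^{-J}x$ contribute
\[
\ll qx^{\frac18}\cL\le q^{\frac23}x^{\frac19+\frac18}\cL,
\]
which is acceptable. After a dyadic subdivision of the remaining terms, it
is enough to prove that
\begin{equation}\label{dyadicgoal}
\sum_{X<n\le2X}\lambda_f(n)\,e\!\left(\frac{an}q\right)
\ll q^{\frac23}X^{\frac13}\cL^{\frac\kappa3-1}
\quad\text{for }q^2x^{\frac14}\le X\le x .
\end{equation}
Note that $\log X\asymp\cL$ in this range.

Put
\begin{equation}\label{ydef}
y=q^{\frac23}X^{\frac13}\cL^{-\frac{2\kappa}3},
\end{equation}
so that $X^{\frac14}\le y\le X^{\frac23}$. Let $F:(0,\infty)\to[0,1]$ be a
smooth function that is supported on $[X,2X]$, equals $1$ on $[X+y,2X-y]$,
and satisfies $F^{(j)}\ll_jy^{-j}$. By Lemma~\ref{short}, inserting the
weight $F(n)$ changes the sum in \eqref{dyadicgoal} by
\[
O\big(y\cL^{\kappa-1}\big)
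=O\big(q^{\frac23}X^{\frac13}\cL^{\frac\kappa3-1}\big).
\]
In view of Lemma~\ref{Voronoi}, it now suffices to prove the same bound for
each of the sums $\mathcal{D}$ in \eqref{Ddef}.

\subsection{The Bessel transform}
For $z\ge1$ we have
\[
J_{k-1}(2\pi z)=z^{-\frac12}\sum_\pm W_\pm(z)e(\pm z),
\quad\text{where }z^jW_\pm^{(j)}(z)\ll_j1\text{ for }j\ge0;
\]
see \cite[\S7.2]{Watson}. Since $\sqrt X/Q\gg x^{\frac18}$, this applies
throughout the integral defining $I(n)$. Substituting $u=v^2$, we obtain
\[
I(n)=Q^{-\frac12}n^{-\frac14}\sum_\pm\int_{\sqrt X}^{\sqrt{2X}}
G_\pm(n,v)\,e\!\left(\pm\frac{2v\sqrt n}Q\right)\mathrm{d}v,
\]
where
\[
G_\pm(n,v)=\sqrt{2v}\,F(v^2)\,W_\pm\!\left(\frac{2v\sqrt n}Q\right).
\]
For $j\ge1$, repeated integration by parts gives
\begin{equation}\label{parts}
I(n)=Q^{-\frac12}n^{-\frac14}\sum_\pm
\left(\frac{\pm iQ}{4\pi\sqrt n}\right)^{j}
\int_{\sqrt X}^{\sqrt{2X}}\partial_v^jG_\pm(n,v)\,
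e\!\left(\pm\frac{2v\sqrt n}Q\right)\mathrm{d}v .
\end{equation}

The derivatives of $F(v^2)$ vanish outside a set $\mathcal{V}$ of measure
$O(y/\sqrt X)$, and on $\mathcal{V}$ the $i$th derivative is
$O_i((\sqrt X/y)^i)$. Differentiating either of the other factors of
$G_\pm$ with respect to $v$ gains a factor $X^{-\frac12}$. Hence, regarding
$n\ge\frac12$ as a real variable, we have
\begin{equation}\label{Gbound}
\big|\partial_v^jG_\pm(n,v)\big|+\big|n\,\partial_n\partial_v^jG_\pm(n,v)\big|
\ll_jX^{\frac14}\Big(X^{-\frac j2}
+\big(\sqrt X/y\big)^j\,\mathbf{1}_{\mathcal{V}}(v)\Big).
\end{equation}
The right-hand side is independent of $n$. As $y\le X$, its integral over
$[\sqrt X,\sqrt{2X}]$ is $O_j(X^{\frac14}(\sqrt X/y)^{j-1})$.

For $M\in\{\frac12,1,2,4,\ldots\}$, let $\mathcal{D}(M)$ denote the part of
$\mathcal{D}$ with $M<n\le2M$. Define
\[
E(M)=\sup_{M',\,\beta}\Bigg|\sum_{M<n\le M'}\lambda_g(n)\,
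e\big(\alpha n+\beta\sqrt n\big)\Bigg|,
\]
where the supremum is over $M<M'\le2M$ and
$2\sqrt X/Q\le|\beta|\le2\sqrt{2X}/Q$. We insert \eqref{parts} into
$\mathcal{D}(M)$, take the sum over $n$ inside the integral, and remove the
smooth factors by partial summation using \eqref{Gbound}. This yields
\[
\mathcal{D}(M)\ll_jq^{\frac12}X^{\frac14}M^{-\frac34}
\left(\frac{M_0}M\right)^{\frac{j-1}2}E(M),
\]
where
\begin{equation}\label{M0def}
M_0=\frac{q^2X}{y^2}=q^{\frac23}X^{\frac13}\cL^{\frac{4\kappa}3}.
\end{equation}
Taking $j=1$ for $M\le M_0$ and $j=3$ otherwise, we conclude that
\begin{equation}\label{Dbound}
\mathcal{D}\ll q^{\frac12}X^{\frac14}\sum_MM^{-\frac34}
\min\!\left(1,\frac{M_0}M\right)E(M).
\end{equation}

\subsection{Cancellation in the dual sum and conclusion of the proof}
The saving in $E(M)$ comes from the following estimate, which is proved in
Section~\ref{s:expsum}.

\begin{proposition}\label{expsum}
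Let $\lambda$ be admissible, and fix $\theta\in(0,1)$ and $A\ge1$. Suppose
that $2\le M<M'\le2M$, and that $\alpha,\beta\in\R$ satisfy
\[
M^{1/A}\le|\beta|M^\theta\le M^A .
\]
Then
\[
\sum_{M<n\le M'}\lambda(n)\,e\big(\alpha n+\beta n^\theta\big)
\ll_{\lambda,\theta,A}\frac M{\log M}.
\]
\end{proposition}

Suppose first that $X^{\frac14}\le M\le X$. For the values of $\beta$ that
occur in $E(M)$, we have $|\beta|\sqrt M\asymp\sqrt{XM}/q$, and hence
\[
M^{\frac12}\ll|\beta|\sqrt M\ll X\le M^4 .
\]
Since $x$ is large, Proposition~\ref{expsum} applies with $\theta=\frac12$
and $A=5$, and gives $E(M)\ll M/\cL$. The implied constant is uniform in
$g$, because $g$ lies in a fixed finite set. These values of $M$ therefore
contribute $O(M_0^{1/4}/\cL)$ to the sum in \eqref{Dbound}.

For all other $M$ we use the bound $E(M)\ll M$ from \eqref{mean}. By
\eqref{M0def} we have $X^{\frac13}\le M_0\le X^{\frac23}\cL^2$, so their
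contribution is
\[
\ll\sum_{M<X^{1/4}}M^{\frac14}+\sum_{M>X}M_0M^{-\frac34}
\ll X^{\frac1{16}}+M_0X^{-\frac34}
\ll M_0^{\frac14}X^{-\frac1{48}}.
\]
Altogether,
\[
\mathcal{D}\ll q^{\frac12}X^{\frac14}M_0^{\frac14}\cL^{-1}
=q^{\frac23}X^{\frac13}\cL^{\frac\kappa3-1}.
\]
This proves \eqref{dyadicgoal}, and with it Theorem~\ref{mainthm}.

\section{Proof of Theorem~\ref{symthm}}\label{s:sym}
Put $d=r+1$ and $\lambda=\lambda_{\sym^rf}$, and let
$S(u)=\sum_{n\le u}\lambda(n)$. By the work of Newton and Thorne \cite{NT},
$L(s,\sym^rf)$ is the $L$-function of a self-dual cuspidal automorphic
representation of $\mathrm{GL}_d$ over $\Q$. Its local components are
tempered, since those of $f$ are, and \eqref{meansquare} follows from
Rankin--Selberg theory. Thus $\lambda$ is admissible of degree $d$. By the
Sato--Tate law, \eqref{kappa} holds for any $\kappa\in(\kappa_r,1)$. We fix
such a $\kappa$ and allow implied constants to depend on $f$, $r$, and
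$\kappa$.

In place of Lemma~\ref{Voronoi} we use the truncated summation formula of
Friedlander and Iwaniec \cite[Theorem~1.2]{FI}. Since $L(s,\sym^rf)$ is
entire and self-dual, it states that
\begin{equation}\label{FIformula}
S(u)=u^{\frac{d-1}{2d}}\sum_\pm c_\pm\sum_{n\le Y}
\lambda(n)\,n^{-\frac{d+1}{2d}}\,e\big(\pm b(nu)^{\frac1d}\big)
+O_\varepsilon\big(u^{\frac{d-1}d+\varepsilon}Y^{-\frac1d}\big)
\end{equation}
for $1\le Y\le u$, where $c_\pm\in\C$ and $b>0$ depend only on $f$ and $r$.

Let $x$ be large, and set
\[
\cL=\log x,\quad T=(x\cL^\kappa)^{\frac2{d+1}},\quad\text{and}\quad
M_0=T^d/x .
\]
Then $x/T\ge x^{\frac14}$ and $M_0\ge x^{\frac13}$. Fix a smooth function
$w\ge0$ supported in $(0,1)$ with integral $1$. By Lemma~\ref{short},
\begin{equation}\label{symsmooth}
S(x)=\int_0^1w(v)\,S\big(x(1+v/T)^d\big)\,\mathrm{d}v
+O\!\left(\frac xT\,\cL^{\kappa-1}\right).
\end{equation}
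We apply \eqref{FIformula} with $Y=x$. Up to an error
$O_\varepsilon(x^{\frac{d-2}d+\varepsilon})$, the integral in
\eqref{symsmooth} equals
\begin{equation}\label{symdual}
x^{\frac{d-1}{2d}}\sum_\pm c_\pm\sum_{n\le x}\lambda(n)\,n^{-\frac{d+1}{2d}}
\int_0^1w_1(v)\,e\big(\pm b(nx)^{\frac1d}(1+v/T)\big)\,\mathrm{d}v,
\end{equation}
where $w_1(v)=w(v)(1+v/T)^{\frac{d-1}2}$ satisfies $w_1^{(j)}\ll_j1$.

Integrating by parts $d$ times replaces $w_1$ by $w_1^{(d)}$ and introduces
a constant multiple of $M_0/n$. We do this on each dyadic block
$M<n\le\min(2M,x)$ with $M>M_0$. Partial summation then shows that
\eqref{symdual} is
\[
\ll x^{\frac{d-1}{2d}}\sum_{M<x}M^{-\frac{d+1}{2d}}
\min\!\left(1,\frac{M_0}M\right)
\sup_{M',\,\beta}\Bigg|\sum_{M<n\le M'}\lambda(n)\,e\big(\beta n^{\frac1d}\big)\Bigg|,
\]
where $M<M'\le2M$ and $bx^{\frac1d}\le|\beta|\le2bx^{\frac1d}$.

For $x^{\frac14}\le M<x$ we have
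$M^{\frac2d}\ll|\beta|M^{\frac1d}\ll M^{\frac5d}$. Hence
Proposition~\ref{expsum}, with $\theta=1/d$ and $A=d+1$, bounds the
supremum by $O(M/\cL)$. For $M<x^{\frac14}$ we use \eqref{mean}. It follows
that \eqref{symdual} is
\[
\ll x^{\frac{d-1}{2d}}\Big(M_0^{\frac{d-1}{2d}}\cL^{-1}+x^{\frac{d-1}{8d}}\Big)
\ll T^{\frac{d-1}2}\cL^{-1}.
\]
Our choice of $T$ gives
\[
\frac xT\,\cL^{\kappa-1}=T^{\frac{d-1}2}\cL^{-1}
=x^{\frac{d-1}{d+1}}\cL^{\frac{d-1}{d+1}\kappa-1}.
\]
Since $\frac{d-2}d<\frac{d-1}{d+1}=\frac r{r+2}$, the theorem follows on
taking $\kappa$ close to $\kappa_r$.

\section{Proof of Proposition~\ref{expsum}}\label{s:expsum}
\subsection{Preliminary lemmas}
We need a power saving for smooth exponential sums that is uniform in a
linear term, and a majorant for the primes.

\begin{lemma}\label{vdC}
Given $\theta\in(0,1)$ and $B\ge1$, there exists $\eta\in(0,1)$ with the
following property. Let $X\ge1$, let $\mathcal{I}\subseteq[X,4X]$ be an
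interval, and let $\alpha,\gamma\in\R$ satisfy
$X^{1/B}\le|\gamma|X^\theta\le X^B$. Then
\[
\sum_{n\in\mathcal{I}}e\big(\alpha n+\gamma n^\theta\big)\ll_{\theta,B}X^{1-\eta}.
\]
\end{lemma}
\begin{proof}
Put $Z=|\gamma|X^\theta$. For $j\ge2$, the $j$th derivative of the phase has
constant sign and order of magnitude $\Delta_j=ZX^{-j}$ on $[X,4X]$. By van
der Corput's tests \cite[Theorems~5.9, 5.11, and 5.13]{Titchmarsh}, the sum
is
\begin{equation}\label{test}
\ll_{\theta,j}1+X\Delta_j^{1/(2^j-2)}+X^{1-4/2^j}\Delta_j^{-1/(2^j-2)}.
\end{equation}
If $Z\le X^{\frac32}$, we take $j=2$ and obtain
$O(X^{\frac34}+X^{1-\frac1{2B}})$. Otherwise we choose $j$ so that
$X^{-\frac32}<\Delta_j\le X^{-\frac12}$; then $3\le j\le B+2$. Since
\[
\frac{3}{2(2^j-2)}<\frac4{2^j},
\]
each term of \eqref{test} is smaller than $X$ by a positive power that
depends only on $B$.
\end{proof}

\begin{lemma}\label{sieve}
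For $z\ge2$ there are real numbers $\rho_h$, supported on $h\le z$, with
$\rho_1=1$ and $|\rho_h|\le1$, such that
$\nu(n)=\big(\sum_{h\mid n}\rho_h\big)^2$ satisfies
\[
\sum_{P<n\le2P}\nu(n)\ll\frac P{\log z}+z^2
\quad\text{for all }P\ge1.
\]
\end{lemma}
\begin{proof}
These are the weights of Selberg's upper bound sieve; see
\cite[Chapter~3]{HR}.
\end{proof}

\subsection{The bilinear forms}
Write
\[
\phi(n)=\alpha n+\beta n^\theta,\quad T=|\beta|M^\theta,\quad\text{and}\quad
\mathcal{S}=\sum_{M<n\le M'}\lambda(n)e(\phi(n)).
\]
Implied constants may now depend on $\lambda$, $\theta$, and $A$, and we
may assume that $M$ is large. Let $\eta$ be the constant of
Lemma~\ref{vdC} for $B=5A$, and put $\sigma=\frac1{10}\min(\eta,1/A)$. The
proof has four steps. The first two reduce $\mathcal{S}$ to bilinear forms
and estimate the relevant correlations. The last two treat the small and
large primes in turn.

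\medskip
\noindent{\bf Step 1}.
Taking the logarithmic derivative of \eqref{euler}, we find that
\[
\lambda(n)\log n=\sum_{mp^i=n}\lambda(m)\,(\log p)\sum_{j=1}^d\alpha_j(p)^i,
\]
where $i\ge1$. By \eqref{mean}, the terms with $i\ge2$ contribute
\[
\ll\sum_p\sum_{i\ge2}\frac{M\log p}{p^i}\ll M
\]
in absolute value when summed over $n\le2M$. Moreover, $\log n=\log M+O(1)$
for $M<n\le M'$. Hence
\begin{equation}\label{decomp}
\mathcal{S}\log M=\sum_P\mathcal{B}(P)+O(M),
\end{equation}
where $P$ runs through the powers of $2$ in $[1,2M)$, and
\[
\mathcal{B}(P)=\sum_{P<p\le2P}\ \sum_{M/p<m\le M'/p}
\lambda(m)\lambda(p)(\log p)\,e(\phi(mp)).
\]
In this sum $|\lambda(p)|\le d$ and $M/(2P)<m<2M/P$.

\medskip
\noindent{\bf Step 2}.
Suppose that $UV=M$ and $\sqrt M\le U<2M$. We call a pair of integers
$v,v'\in[V/2,2V]$ \emph{separated} if $|v-v'|\ge VT^{-\frac12}$. We claim
that
\begin{equation}\label{correlation}
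\sum_{\substack{u\in\mathcal{I}\\ h\mid u}}e\big(\phi(uv)-\phi(uv')\big)
\ll UM^{-\frac\eta2}
\end{equation}
for every separated pair, every interval $\mathcal{I}\subseteq[U/2,2U]$,
and every positive integer $h\le M^{\frac14}$.

To see this, write $u=h\ell$ and $X=U/(2h)$. Then $\ell$ runs through a
subinterval of $[X,4X]$, and $\frac12M^{\frac14}\le X\le M$. The phase is
$\alpha h(v-v')\ell+\gamma\ell^\theta$, where
$\gamma=\beta h^\theta(v^\theta-v'^\theta)$. By the mean value theorem,
$|\gamma|X^\theta\asymp T|v-v'|/V$, so that
\[
M^{\frac1{2A}}\le T^{\frac12}\ll|\gamma|X^\theta\ll T\le M^A .
\]
For large $M$ the hypotheses of Lemma~\ref{vdC} therefore hold with $B=5A$.
Thus the sum is $O(U^{1-\eta})$, and \eqref{correlation} follows because
$U\ge\sqrt M$.

\medskip
\noindent{\bf Step 3}.
Let $P\le\sqrt M$, and take $U=M/P$ and $V=P$. We apply Cauchy's inequality
to the sum over $m$ and use \eqref{meansquare}. This gives
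\[
|\mathcal{B}(P)|^2\ll U\sum_{P<p,p'\le2P}(\log p)(\log p')
\Bigg|\sum_{m\in\mathcal{I}(p,p')}e\big(\phi(mp)-\phi(mp')\big)\Bigg|,
\]
where $\mathcal{I}(p,p')=(M/p,M'/p]\cap(M/p',M'/p']$ is a subinterval of
$[U/2,2U]$.

By Chebyshev's estimate, the terms with $p=p'$ contribute
$O(U^2P\log2P)$. There are $O(P^2T^{-\frac12})$ pairs with $p\ne p'$ that
are not separated, and for these we bound the inner sum by $O(U)$. For the
separated pairs we use \eqref{correlation} with $h=1$. Hence
\[
|\mathcal{B}(P)|^2\ll M^2\left(\frac{\log2P}P
+\big(T^{-\frac12}+M^{-\frac\eta2}\big)(\log M)^2\right),
\]
and so
\begin{equation}\label{smallP}
\mathcal{B}(P)\ll M\sqrt{\frac{\log2P}P}+M^{1-\sigma}
\quad\text{for }P\le\sqrt M .
\end{equation}

\medskip
\noindent{\bf Step 4}.
Let $\sqrt M<P<2M$, and take $U=P$ and $V=M/P>\frac12$. This time we apply
Cauchy's inequality to the sum over $p$. Let $\nu$ be as in
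Lemma~\ref{sieve} with $z=M^{\eta/8}$. Then $\nu\ge0$, we have $\nu(p)=1$
for all primes $p>P$, and
\begin{equation}\label{numass}
\sum_{P<n\le2P}\nu(n)\ll\frac P{\log M}.
\end{equation}
Since $\sum_{P<p\le2P}(\log p)^2\ll P\log M$, we obtain
\begin{align*}
|\mathcal{B}(P)|^2
&\ll P\log M\sum_{P<n\le2P}\nu(n)
\Bigg|\sum_{M/n<m\le M'/n}\lambda(m)e(\phi(mn))\Bigg|^2\\
&\le P\log M\sum_{V/2<m,m'<2V}|\lambda(m)\lambda(m')|
\Bigg|\sum_{n\in\mathcal{J}(m,m')}\nu(n)\,e\big(\phi(mn)-\phi(m'n)\big)\Bigg|,
\end{align*}
where each $\mathcal{J}(m,m')$ is a subinterval of $(P,2P]$.

If $m,m'$ are not separated, we bound the inner sum by \eqref{numass}. For
each $m$ there are $O(1+VT^{-\frac12})$ such $m'$. Using
$2|\lambda(m)\lambda(m')|\le|\lambda(m)|^2+|\lambda(m')|^2$ and
\eqref{meansquare}, we see that these pairs contribute
\[
\ll P^2V\big(1+VT^{-\frac12}\big)=M^2\big(V^{-1}+T^{-\frac12}\big).
\]
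If $m,m'$ are separated, we expand the square in the definition of $\nu$.
This produces at most $z^2$ sums of the form \eqref{correlation}, with
coefficients of modulus at most $1$ and with $h\le z^2\le M^{\frac14}$. By
\eqref{mean}, the separated pairs therefore contribute
\[
\ll P\log M\cdot V^2\cdot z^2PM^{-\frac\eta2}=M^{2-\frac\eta4}\log M .
\]
It follows that
\begin{equation}\label{largeP}
\mathcal{B}(P)\ll\sqrt{MP}+M^{1-\sigma}
\quad\text{for }\sqrt M<P<2M .
\end{equation}

Finally, we sum \eqref{smallP} and \eqref{largeP} over the $O(\log M)$
values of $P$. As these are powers of $2$ below $2M$, the first term of each
estimate sums to $O(M)$. The second terms sum to $O(M^{1-\sigma}\log M)$.
Hence \eqref{decomp} gives $\mathcal{S}\log M\ll M$, which is the assertion
of Proposition~\ref{expsum}.

\begin{thebibliography}{99}

\bibitem{BLGHT}
T.~Barnet-Lamb, D.~Geraghty, M.~Harris, and R.~Taylor,
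\emph{A family of Calabi--Yau varieties and potential automorphy II},
Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 29--98.

\bibitem{BMN}
A.~R. Booker, M.~B. Milinovich, and N.~Ng,
\emph{Subconvexity for modular form $L$-functions in the $t$ aspect},
Adv. Math. \textbf{341} (2019), 299--335.

\bibitem{DD}
H.~Daboussi and H.~Delange,
\emph{Quelques propri\'et\'es des fonctions multiplicatives de module au plus
\'egal \`a $1$}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974), 657--660.

\bibitem{Deligne}
P.~Deligne, \emph{La conjecture de Weil. I},
Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{DS}
P.~Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 507--530.

\bibitem{FI}
J.~B. Friedlander and H.~Iwaniec,
\emph{Summation formulae for coefficients of $L$-functions},
Canad. J. Math. \textbf{57} (2005), 494--505.

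\bibitem{HI}
J.~L. Hafner and A.~Ivi\'c,
\emph{On sums of Fourier coefficients of cusp forms},
Enseign. Math. (2) \textbf{35} (1989), 375--382.

\bibitem{HR}
H.~Halberstam and H.-E. Richert, \emph{Sieve methods},
Academic Press, London, 1974.

\bibitem{HMQ}
R.~Holowinsky, R.~Munshi, and Z.~Qi,
\emph{Beyond the Weyl barrier for $\mathrm{GL}(2)$ exponential sums},
Adv. Math. \textbf{426} (2023), Paper No.~109099.

\bibitem{Iwaniec}
H.~Iwaniec, \emph{Topics in classical automorphic forms},
Grad. Stud. Math., vol.~17, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{Jutila}
M.~Jutila, \emph{Lectures on a method in the theory of exponential sums},
Tata Inst. Fund. Res. Lectures on Math. and Phys., vol.~80,
Springer, Berlin, 1987.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan,
\emph{Exponential sums with multiplicative coefficients},
Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{NT}
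J.~Newton and J.~A. Thorne,
\emph{Symmetric power functoriality for holomorphic modular forms, II},
Publ. Math. IH\'ES \textbf{134} (2021), 117--152.

\bibitem{Rankin39}
R.~A. Rankin,
\emph{Contributions to the theory of Ramanujan's function $\tau(n)$ and
similar arithmetical functions. II},
Proc. Cambridge Philos. Soc. \textbf{35} (1939), 357--372.

\bibitem{Rankin90}
R.~A. Rankin, \emph{Sums of cusp form coefficients},
Automorphic forms and analytic number theory (Montreal, 1989),
Univ. Montr\'eal, 1990, pp.~115--121.

\bibitem{Shiu}
P.~Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions},
J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{TW}
H.~Tang and J.~Wu,
\emph{Fourier coefficients of symmetric power $L$-functions},
J. Number Theory \textbf{167} (2016), 147--160.

\bibitem{Thorner}
J.~Thorner, \emph{Effective forms of the Sato--Tate conjecture},
Res. Math. Sci. \textbf{8} (2021), Paper No.~4.

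\bibitem{Titchmarsh}
E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function},
2nd ed., revised by D.~R. Heath-Brown, Oxford Univ. Press, 1986.

\bibitem{Vesalainen}
E.~V. Vesalainen,
\emph{Moments and oscillations of exponential sums related to cusp forms},
Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 479--506.

\bibitem{Walfisz}
A.~Walfisz, \emph{\"Uber die Koeffizientensummen einiger Modulformen},
Math. Ann. \textbf{108} (1933), 75--90.

\bibitem{Watson}
G.~N. Watson, \emph{A treatise on the theory of Bessel functions},
2nd ed., Cambridge Univ. Press, 1944.

\bibitem{Wu}
J.~Wu, \emph{Power sums of Hecke eigenvalues and application},
Acta Arith. \textbf{137} (2009), 333--344.

\end{thebibliography}

\end{document}
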